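\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Prob}[2]{\mathsf{Pr}_{#1}[#2]}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ok}{q_{\mathsf{ok}}}
\newcommand{\leak}{q_{\mathsf{leak}}}
\newcommand{\err}{q_{\mathsf{err}}}

\begin{document}

\title[A short soundness proof for PCTL]{A short soundness proof for approximate
probabilistic bisimulation and PCTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartoletti, Murgia and Zunino that
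up-to-$n,\delta$ bisimilarity on countable Markov chains is sound for the
relaxed semantics of PCTL. The original proof matches the transitions of
bisimilar states by solving a network flow problem. We show that no matching is
needed: it suffices to apply the inequality that defines bisimilarity to the
level sets of a single function, and to integrate. The whole proof consists of
one lemma on traces and one induction on formulae. It also yields a stronger
statement, in which the error does not grow with the nesting of temporal
operators. One more observation gives the optimal error.
\end{abstract}

\maketitle

\section{Introduction}

The transition probabilities of a Markov chain are seldom known exactly, yet a
PCTL formula~\cite{HJ94} compares probabilities with exact thresholds. To
transfer a property from an ideal model to a slightly different one, we must
therefore tolerate errors in two places. In the logic, a \emph{relaxed}
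semantics lets each threshold be missed by a given amount~\cite{DLT08,DAK12}. In
the comparison of models, an \emph{approximate} bisimilarity lets each move be
imitated up to an error $\delta$~\cite{DLT08}, possibly for a bounded number of
steps only.

Bartoletti, Murgia and Zunino~\cite{BMZ22,BMZ23} proved that these two
relaxations fit together. Suppose that the until operators of a formula $\phi$
are bounded by $n$, and that a state $p$ satisfies $\phi$ with error $\delta'$.
Then every state bisimilar to $p$ for $\bar n$ steps with error $\delta$
satisfies $\phi$ with error $\bar n\delta+\delta'$. Here
$\bar n = n k_U+k_X+1$, where $k_U$ and $k_X$ are the nesting depths of until
and next in $\phi$. The theorem covers countably infinite chains, as required by
its intended application to cryptographic protocols.

The main difficulty is that approximate bisimilarity is not transitive. The
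successors of two bisimilar states do not fall into classes that could be
compared one by one, since a successor of one state may be bisimilar to several
unrelated successors of the other. The proof in~\cite{BMZ23} resolves these
overlaps by computing a fractional matching of the successors, through the
max-flow/min-cut theorem.

\subsection*{Contributions}
We prove the soundness theorem without matching successors. The probability of a
set of traces is the expectation, over the first move, of a function $f$ with
values in $[0,1]$. This expectation is the integral over $s\in[0,1]$ of the
probability of moving into the set $\{f>s\}$. The definition of bisimilarity
bounds the probability of moving into \emph{any} set, so it applies directly.
Overlaps never have to be examined, and infinite chains need no extra argument.

We also shorten the induction on formulae. We allow the error in the semantics
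to be any real number, and we keep its increase fixed throughout the induction.
Negation then follows from the symmetry of bisimilarity, and no monotonicity
lemma is needed.

The resulting statement is stronger than the original one: the additional error
$\bar n\delta$ can be replaced by $\max(n,1)\cdot\delta$, however deeply the
formula is nested. For $n\geq1$ and $\delta\leq1$, it can be lowered further to
$1-(1-\delta)^n$, which is optimal.

Section~\ref{sec:soundness} states these results and outlines the argument, and
Appendix~\ref{sec:proofs} gives the complete proofs.
Section~\ref{sec:asymptotic} deduces the asymptotic soundness theorem
of~\cite{BMZ23}.

\section{Related work}

Approximate bisimilarity in the form used here goes back to Desharnais,
Laviolette and Tracol~\cite{DLT08}, who characterise it by a modal logic with a
relaxed semantics. The idea of a signed error, whose sign is flipped by
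negation, comes from that line of work~\cite{DLT08,TDZ11}. More recent papers
connect this bisimilarity with the L\'evy--Prokhorov distance~\cite{DS25} and
compute distinguishing formulae for it~\cite{FSWKN26}. The logics involved have
one-step modalities rather than until. D'Innocenzo, Abate and
Katoen~\cite{DAK12} study the preservation of robust PCTL formulae, under a
different notion of approximate bisimulation. Spork et al.~\cite{SBKPQ24}
compare these and several other notions.

The result closest to our lemma on traces is due to Bian and Abate~\cite{BA17}.
They show that the distributions of label sequences generated in $k$ steps by
$\delta$-bisimilar states are within total variation $1-(1-\delta)^k$, and that
this bound is tight. The constant in our Proposition~\ref{prop:optimal} is
theirs, and so is the plan of an induction on the length of traces for all
bisimilar pairs at once. Their theorem does not by itself give soundness for
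PCTL. It assumes unbounded bisimilarity, and it evaluates one set of label
sequences from two states. A nested PCTL formula instead requires comparing two
different sets of state sequences, one for each value of the error.

Writing an expectation as an integral over level sets is the classical
layer-cake formula~\cite{LL01}. It is the standard way of passing from
inequalities on sets to inequalities on expectations, for instance in the theory
of stochastic dominance. Our contribution is to show that it can replace all the
combinatorics in the soundness proof. One could also derive the lemma on traces
from a coupling, using Strassen's theorem~\cite{Str65} in its approximate
form~\cite{BEHSS19}. That would only move the flow argument into the cited
theorem, and we do not use it.

\subsection*{Comparison with~\cite{BMZ23}}
The definitions, the two soundness theorems, and the idea of comparing pointwise
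bisimilar traces are taken from~\cite{BMZ23}, which contains the only earlier
proof we know of. There, the inequality on traces is obtained in three stages: a
reduction to finite sets of traces (Lemma~5.4), an induction that redistributes
probabilities according to weights (Lemma~5.5), and the construction of these
weights from a maximum flow (Lemma~5.6). Here the three stages are replaced by
one integration. The induction on formulae in~\cite{BMZ23} proves two statements
simultaneously, analyses each path operator once for each statement, and relies
on monotonicity lemmas for both the semantics and bisimilarity. Ours proves one
statement, treats next and until together, and uses neither lemma.

\section{The probabilistic temporal logic PCTL}

We recall the setting of~\cite{BMZ23}, with lighter notation.

\begin{defi}[Discrete-Time Markov Chain]
A DTMC consists of a countable set $\Q$ of states, a set $\ell(q)$ of labels for
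each state $q$, and a function $P:\Q^2\to[0,1]$ with $\sum_{x\in\Q}P(q,x)=1$ for
every $q$. For $A\subseteq\Q$ we put $P(q,A)=\sum_{x\in A}P(q,x)$.
\end{defi}

Traces are infinite sequences of states, and fragments are finite non-empty
ones. Both are indexed from $0$. For a set of fragments $T\subseteq\Q^{k+1}$,
the probability that a trace starting at $q$ has a prefix in $T$ is
\[
  \mu_q(T)=\sum_{t\in T,\ t(0)=q}\ \prod_{i<k}P(t(i),t(i+1))\ \in[0,1].
\]
If $k=0$, this is $1$ when $q\in T$ and $0$ otherwise. If $k>0$, we let
$T/q=\{t\in\Q^k\mid qt\in T\}$, and grouping the fragments by their first move
gives
\begin{equation}\label{eq:first-move}
  \mu_q(T)=\sum_{x\in\Q}P(q,x)\,\mu_x(T/q).
\end{equation}

\begin{defi}[PCTL Syntax]
State formulae $\phi$ and path formulae $\psi$ are generated by
\[
  \phi ::= l \mid \mathsf{true} \mid \lnot\phi \mid \phi\land\phi
           \mid \Prob{\rhd\pi}{\psi}
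  \qquad\qquad
  \psi ::= \X\,\phi \mid \phi\U\phi
\]
where $l$ is a label, $\pi\geq0$, and $\rhd\in\{>,\geq\}$.
\end{defi}

All until operators share a bound $n\in\mathbb N$, which is a parameter of the
semantics. The quantities in the next definition depend on it.

\begin{defi}[Horizon and Depth]
The \emph{horizon} of a path formula is $h(\X\,\phi)=1$ or
$h(\phi_1\U\phi_2)=n$. The horizon $h(\phi)$ of a state formula is the largest
horizon of a path formula occurring in it, or $0$ if there is none. The
\emph{depth} of $\phi$ is
\[
  d(\phi)=n\cdot k_U(\phi)+k_X(\phi)+1,
\]
where $k_U(\phi)$ and $k_X(\phi)$ are the largest numbers of until and of next
operators, respectively, on a branch of the syntax tree of $\phi$.
\end{defi}

Neither $h$ nor $d$ increases when passing to a subformula. A next adds $1$ to
$k_X$ and an until adds $1$ to $k_U$, so
\begin{equation}\label{eq:depth}
  d(\phi')+h(\psi)\leq d(\Prob{\rhd\pi}{\psi})
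  \qquad\text{for each operand $\phi'$ of $\psi$.}
\end{equation}
In particular $h(\phi)\leq d(\phi)$. Moreover, $h(\phi)\leq\max(n,1)$.

\begin{defi}[PCTL Semantics]\label{def:sem}
For an error $e\in\mathbb R$, we define $\sem{\phi}^n_e\subseteq\Q$ and
$\sem{\psi}^n_e\subseteq\Q^{h(\psi)+1}$ by
\begin{align*}
  \sem{l}^n_e &= \{q\mid l\in\ell(q)\}\\
  \sem{\mathsf{true}}^n_e &= \Q\\
  \sem{\lnot\phi}^n_e &= \Q\setminus\sem{\phi}^n_{-e}\\
  \sem{\phi_1\land\phi_2}^n_e &= \sem{\phi_1}^n_e\cap\sem{\phi_2}^n_e\\
  \sem{\Prob{\rhd\pi}{\psi}}^n_e &= \{q\mid \mu_q(\sem{\psi}^n_e)+e\rhd\pi\}\\
  \sem{\X\,\phi}^n_e &= \{t\in\Q^2\mid t(1)\in\sem{\phi}^n_e\}\\
  \sem{\phi_1\U\phi_2}^n_e &= \{t\in\Q^{n+1}\mid \exists i\leq n.\
     t(i)\in\sem{\phi_2}^n_e\ \land\ \forall j<i.\ t(j)\in\sem{\phi_1}^n_e\}
\end{align*}
\end{defi}

This differs from the semantics $\sem{\phi}^n_{\delta,r}$ of~\cite{BMZ23} only
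in presentation. That semantics has an error $\delta\geq0$ and a direction
$r\in\{+1,-1\}$, but it adds only the product $r\delta$ to probabilities, and
negation replaces $r$ by $-r$. It interprets $\psi$ on infinite traces, but its
clauses read only the positions $0,\dots,h(\psi)$. Hence, clause by clause,
\begin{equation}\label{eq:same}
  \sem{\phi}^n_{\delta,r}=\sem{\phi}^n_{r\delta}.
\end{equation}

\begin{exa}\label{ex:lock}
Fix $\delta\in[0,1]$, and consider a perfect lock $\ok$, a leaky lock $\leak$,
and an open lock $\err$. Only $\err$ carries a label, $\mathsf{err}$. The
transitions are
\[
  P(\ok,\ok)=P(\err,\err)=1,\qquad
  P(\leak,\leak)=1-\delta,\qquad P(\leak,\err)=\delta.
\]
Let $\phi_{\mathsf{safe}}=\lnot\Prob{>0}{\mathsf{true}\U\mathsf{err}}$. A state
belongs to $\sem{\phi_{\mathsf{safe}}}^n_e$ exactly when it reaches $\err$
within $n$ steps with probability at most $e$. So $\ok$ satisfies the formula
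with error $0$, while $\leak$ satisfies it with error $e$ if and only if
$e\geq1-(1-\delta)^n$.
\end{exa}

\section{Up-to-$n,\delta$ Bisimilarity}

From now on $m$ counts the steps of bisimilarity, and $n$ is reserved for the
until bound.

\begin{defi}[Bisimilarity~\cite{BMZ23}]\label{def:bisim}
Let $\delta\geq0$. Any two states are related by $\sim^0_\delta$. We have
$p\sim^{m+1}_\delta q$ when, for all $A\subseteq\Q$:
\begin{enumerate}
  \item[(a)] $\ell(p)=\ell(q)$;
  \item[(b)] $P(p,A)\leq P(q,{\sim^m_\delta}(A))+\delta$;
  \item[(c)] $P(q,A)\leq P(p,{\sim^m_\delta}(A))+\delta$.
\end{enumerate}
Here ${\sim^m_\delta}(A)=\{y\mid\exists x\in A.\ x\sim^m_\delta y\}$.
\end{defi}

Each $\sim^m_\delta$ is symmetric, since exchanging $p$ and $q$ exchanges (b)
and (c). We need no other property beyond the definition.

\begin{exa}\label{ex:bisim}
In Example~\ref{ex:lock} we have $\ok\sim^m_\delta\leak$ for every $m$. We argue
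by induction, the case $m=0$ being trivial. Assume the claim for $m$, and note
that (a) holds. For (b), either $\ok\notin A$ and $P(\ok,A)=0$, or $\ok\in A$
and $P(\leak,{\sim^m_\delta}(A))\geq1-\delta$. For (c), either $\leak\notin A$
and $P(\leak,A)\leq\delta$, or $\leak\in A$ and $P(\ok,{\sim^m_\delta}(A))=1$.
\end{exa}

\section{Soundness}\label{sec:soundness}

The theorem below separates two quantities. The depth of a formula determines
for how many steps the states must be bisimilar, while its horizon alone
determines how much the error increases.

\begin{thm}[Soundness]\label{th:soundness}
Let $n\in\mathbb N$, $\delta\geq0$, and let $\phi$ be a state formula. For all
$m\geq d(\phi)$, $c\geq h(\phi)\cdot\delta$ and $e\in\mathbb R$,
\begin{equation}\label{eq:sound}
  {\sim^m_\delta}\big(\sem{\phi}^n_e\big)\subseteq\sem{\phi}^n_{e+c}.
\end{equation}
In particular, for $\bar n=n\cdot k_U(\phi)+k_X(\phi)+1$ and all $\delta'\geq0$,
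\begin{equation}\label{eq:bmz}
  {\sim^{\bar n}_\delta}\big(\sem{\phi}^n_{\delta',+1}\big)
  \subseteq\sem{\phi}^n_{\bar n\cdot\delta+\delta',+1}.
\end{equation}
\end{thm}

Inclusion~\eqref{eq:bmz} is the soundness theorem of~\cite[Theorem~5.1]{BMZ23}.

\begin{exa}
The formula $\phi_{\mathsf{safe}}$ has horizon $n$ and depth $n+1$. By
Examples~\ref{ex:lock} and~\ref{ex:bisim}, inclusion~\eqref{eq:sound} shows that
the leaky lock satisfies it with error $n\delta$, whereas~\eqref{eq:bmz} gives
$(n+1)\delta$. For a formula with ten nested untils and no next, the additional
error is still $n\delta$ in~\eqref{eq:sound}, but $(10n+1)\delta$
in~\eqref{eq:bmz}.
\end{exa}

We now outline the proof, starting from the theorem. Inclusion~\eqref{eq:sound}
is proved by induction on $\phi$, with $c$ fixed. The only substantial case is
$\Prob{\rhd\pi}{\psi}$, where we must compare the probabilities of
$\sem{\psi}^n_e$ and $\sem{\psi}^n_{e+c}$. The induction hypothesis links these
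two sets through the following relation.

\begin{defi}
For $k\leq m$ and $t,t'\in\Q^{k+1}$, we write $t\approx^m_\delta t'$ when
$t(i)\sim^{m-i}_\delta t'(i)$ for all $i\leq k$.
\end{defi}

Every fragment related to one in $\sem{\psi}^n_e$ lies in $\sem{\psi}^n_{e+c}$.
The next lemma turns this inclusion into an inequality of probabilities.

\begin{lem}\label{lem:traces}
Let $k\leq m$, and let $T,T'\subseteq\Q^{k+1}$ be such that $t\in T$ and
$t\approx^m_\delta t'$ imply $t'\in T'$. If $p\sim^m_\delta q$, then
\[
  \mu_p(T)\leq\mu_q(T')+k\delta.
\]
\end{lem}

The lemma is proved by induction on $k$. By~\eqref{eq:first-move}, the two
probabilities are expectations of functions $f$ and $g$ of the next state. By
induction, $f(x)\leq g(y)+\varepsilon$ for bisimilar $x$ and $y$, where
$\varepsilon=(k-1)\delta$. So the states bisimilar to those in $\{f>s\}$ lie in
$\{g+\varepsilon>s\}$, and item~(b) of Definition~\ref{def:bisim} compares these
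two sets. Integrating over $s$ concludes the proof.

Note that the bound $k\delta$ does not involve $e$ or $c$. The errors of the
operands of $\psi$ affect which sets are compared, but not the cost of the
comparison. This is why errors do not accumulate under nesting.

Finally, the $\delta$ in item~(b) is not needed for the levels $s<\varepsilon$.
Taking this into account gives the best possible error.

\begin{prop}[Optimal Error]\label{prop:optimal}
If $\delta\leq1$, then~\eqref{eq:sound} holds for all $m\geq d(\phi)$,
$c\geq1-(1-\delta)^{h(\phi)}$ and $e\in\mathbb R$. For every $n$ and
$\delta\leq1$, there are a DTMC and a formula of horizon $n$ for
which~\eqref{eq:sound}, with $e=0$, fails for every smaller $c$ and every $m$.
\end{prop}

\section{Asymptotic equivalence}\label{sec:asymptotic}

For completeness, we deduce the second theorem of~\cite{BMZ23}, following the
argument given there. A \emph{family} is a map $\Xi:\mathbb N\to\Q$. A function
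$f:\mathbb N\to[0,\infty)$ is \emph{negligible} if, for every $a\in\mathbb N$,
we have $f(\eta)\leq\eta^{-a}$ for all large $\eta$. Polynomials take values in
$\mathbb N$.

\begin{defi}[Asymptotic Equivalence and Satisfaction]
We write $\Xi_1\equiv\Xi_2$ if for each polynomial $m$ there is a negligible
$\delta$ such that $\Xi_1(\eta)\sim^{m(\eta)}_{\delta(\eta)}\Xi_2(\eta)$ for all
large $\eta$. We write $\Xi\models\phi$ if there is a polynomial $n_0$ such
that, for each polynomial $n\geq n_0$, there is a negligible $e$ with
$\Xi(\eta)\in\sem{\phi}^{n(\eta)}_{e(\eta)}$ for all large $\eta$.
\end{defi}

\begin{thm}[Asymptotic Soundness]
If $\Xi_1\equiv\Xi_2$, then $\Xi_1\models\phi\iff\Xi_2\models\phi$ for every
state formula $\phi$.
\end{thm}

\begin{proof}
By symmetry, one implication suffices. Let $n_0$ witness $\Xi_1\models\phi$,
take a polynomial $n\geq n_0$, and let $e$ be the corresponding negligible
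function. Let $\delta$ be the negligible function that $\Xi_1\equiv\Xi_2$
provides for the polynomial $m=n\cdot k_U(\phi)+k_X(\phi)+1$. By
Theorem~\ref{th:soundness},
$\Xi_2(\eta)\in\sem{\phi}^{n(\eta)}_{e(\eta)+m(\eta)\delta(\eta)}$ for all large
$\eta$. Since $e+m\delta$ is negligible, $n_0$ also witnesses
$\Xi_2\models\phi$.
\end{proof}

\section{Conclusions}

We have shown that the soundness of up-to-$n,\delta$ bisimilarity for PCTL
follows from the definition of bisimilarity by integrating over level sets.
Flows, couplings and finite approximations are unnecessary, and the direct
argument also determines the optimal error.

The proof uses little about the path operators: each one reads a bounded prefix
of a trace, and is positive in its operands. For instance, it applies unchanged
when each until carries its own bound, a case that~\cite{BMZ23} leaves aside as
more technical. One takes that bound as the horizon of the operator, and lets
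$d$ be the least function that is at least $1$, does not increase on
subformulae, and satisfies~\eqref{eq:depth}.

\appendix
\section{Proofs}\label{sec:proofs}

We fix $n$ and $\delta$, and omit them from $\sem{\cdot}^n_e$, $\sim^m_\delta$
and $\approx^m_\delta$. We write $\{f>s\}$ for $\{x\in\Q\mid f(x)>s\}$. For any
state $p$ and any $f:\Q\to[0,\infty)$, exchanging a sum of non-negative terms
with an integral gives
\begin{equation}\label{eq:cake}
  \int_0^1 P(p,\{f>s\})\,ds=\sum_{x\in\Q}P(p,x)\,\min(f(x),1).
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:traces}}
We use induction on $k$, for all $m,T,T',p,q$ at once. If $k=0$, then $p\in T$
implies $q\in T'$, so $\mu_p(T)\leq\mu_q(T')$.

Let $k>0$, and put
\[
  f(x)=\mu_x(T/p),\qquad g(y)=\mu_y(T'/q),\qquad \varepsilon=(k-1)\delta.
\]
If $t\in T/p$ and $t\approx^{m-1}t'$, then $pt\in T$ and $pt\approx^m qt'$, so
$t'\in T'/q$. The induction hypothesis therefore applies to $T/p$ and $T'/q$,
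and gives $f(x)\leq g(y)+\varepsilon$ whenever $x\sim^{m-1}y$. Hence
${\sim^{m-1}}(\{f>s\})\subseteq\{g+\varepsilon>s\}$ for every $s$. Since
$p\sim^m q$, item~(b) of Definition~\ref{def:bisim} yields
\begin{equation}\label{eq:level}
  P(p,\{f>s\})\leq P(q,\{g+\varepsilon>s\})+\delta.
\end{equation}
We integrate over $s\in[0,1]$. By~\eqref{eq:first-move},~\eqref{eq:cake} and
$f\leq1$,
\[
  \mu_p(T)=\sum_x P(p,x)f(x)
  \leq\sum_y P(q,y)\,(g(y)+\varepsilon)+\delta
  =\mu_q(T')+\varepsilon+\delta.
\]
As $\varepsilon+\delta=k\delta$, the lemma follows.\qed

\subsection*{Proof of Theorem~\ref{th:soundness}}
Fix $c$. By induction on the formulae $\phi$ with $h(\phi)\delta\leq c$, we show
that for all $m\geq d(\phi)$, all $e\in\mathbb R$ and all $p\sim^m q$,
\[
  p\in\sem{\phi}_e\implies q\in\sem{\phi}_{e+c}.
\]
The conditions on $c$ and $m$ are inherited by subformulae. The case
$\mathsf{true}$ is trivial. Labels are preserved because $m\geq1$, and
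conjunctions are preserved by the induction hypothesis. Two cases remain.
\begin{itemize}
\item $\phi=\lnot\phi'$. Suppose that $q\notin\sem{\phi}_{e+c}$, that is,
  $q\in\sem{\phi'}_{-e-c}$. Since $q\sim^m p$, the induction hypothesis at error
  $-e-c$ gives $p\in\sem{\phi'}_{-e}$, that is, $p\notin\sem{\phi}_e$.

\item $\phi=\Prob{\rhd\pi}{\psi}$. Let $k=h(\psi)\leq m$, and take
  $t\in\sem{\psi}_e$ and $t\approx^m t'$. For each operand $\phi'$ of $\psi$ and
  each $i\leq k$, we have $m-i\geq d(\phi')$ by~\eqref{eq:depth}. The induction
  hypothesis thus gives
  \[
    t(i)\in\sem{\phi'}_e\implies t'(i)\in\sem{\phi'}_{e+c}.
  \]
  The clauses for next and until only require certain positions to satisfy
  certain operands, so the positions that witness $t\in\sem{\psi}_e$ also
  witness $t'\in\sem{\psi}_{e+c}$. Lemma~\ref{lem:traces} therefore applies to
  $T=\sem{\psi}_e$ and $T'=\sem{\psi}_{e+c}$. Since $k\delta\leq c$ and
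  $p\in\sem{\phi}_e$, it gives
  \[
    \mu_q(\sem{\psi}_{e+c})+e+c\ \geq\ \mu_p(\sem{\psi}_e)+e\ \rhd\ \pi.
  \]
  Hence $q\in\sem{\phi}_{e+c}$.
\end{itemize}
This proves~\eqref{eq:sound}. To obtain~\eqref{eq:bmz}, take
$m=\bar n=d(\phi)$, $e=\delta'$ and $c=\bar n\delta\geq h(\phi)\delta$, and
use~\eqref{eq:same}.\qed

\subsection*{Proof of Proposition~\ref{prop:optimal}}
Let $\varepsilon_k=1-(1-\delta)^k\in[0,1]$, with $\varepsilon_0=0$. We claim
that Lemma~\ref{lem:traces} holds with $\varepsilon_k$ in place of $k\delta$.
Repeat its proof with $\varepsilon=\varepsilon_{k-1}$. For $s<\varepsilon$ the
set $\{g+\varepsilon>s\}$ is all of $\Q$, so~\eqref{eq:level} holds without the
term $\delta$. The integration then gives
\[
  \mu_p(T)\leq\mu_q(T')+\varepsilon+(1-\varepsilon)\delta
  =\mu_q(T')+\varepsilon_k,
\]
as claimed. Since $\varepsilon_k$ is non-decreasing in $k$, the proof
of~\eqref{eq:sound} now goes through with the conditions
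$\varepsilon_{h(\phi)}\leq c$ and $\varepsilon_k\leq c$ in place of
$h(\phi)\delta\leq c$ and $k\delta\leq c$.

For optimality, Examples~\ref{ex:lock} and~\ref{ex:bisim} show that
$\ok\in\sem{\phi_{\mathsf{safe}}}_0$ and $\ok\sim^m\leak$ for every $m$, while
$\leak\notin\sem{\phi_{\mathsf{safe}}}_c$ whenever $c<\varepsilon_n$.\qed

\end{document}
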